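\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\bu}{\bar u}
\newcommand{\tu}{\tilde u}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of nonlinear stability of periodic traveling waves
of viscous conservation laws in the generic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
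{\bf MR Subject Classification}: 35B35.
\end{center}

\begin{abstract}
We give a short, self-contained proof, in every space dimension, of the theorem
of Johnson--Zumbrun that spectrally stable planar periodic waves of viscous
conservation laws are nonlinearly stable. One inequality in a
frequency-dependent norm replaces the analysis of the Jordan block at zero
frequency. A perturbation equation in exact conservation form then reduces the
nonlinear problem to a single contraction.
\end{abstract}

\section{Introduction}

A periodic traveling wave of a system of $n$ viscous conservation laws has at
least $n+1$ neutral modes, one from translation and $n$ from conservation of
mass. Generically, a change of mass changes the speed of the wave, and these
modes contain a Jordan block. The block slows the decay of linearized
perturbations, and in dimension one they need not decay at all \cite{OZ1}.

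Nonlinear stability was first proved in the absence of this block, under spectral
conditions of the type introduced by Schneider \cite{S}, by Oh and Zumbrun
\cite{OZ3} for $d\ge3$ and by Johnson and Zumbrun \cite{JZ1} for $d=1,2$.
Johnson and Zumbrun \cite{JZ2} then settled the generic case. They showed that
perturbed solutions approach a modulation $\bu(x_1-\psi(x,t))$ of the wave at the
rate of the heat kernel. For $d=1$ their argument was streamlined and much
extended by Johnson, Noble, Rodrigues, and Zumbrun \cite{JNRZ}. Both proofs
expand the critical eigenfunctions about the Jordan block, and both close the
nonlinear estimates with a damping inequality and a continuation argument.

In this paper we prove the full theorem of \cite{JZ2} without these steps. We
rely on two observations. First, on the critical eigenspace at Bloch frequency
$\xi$, the linearized operator is $O(|\xi|)$ in the norm
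\[
|\text{mean of }g|+|\xi|\,\|g\|,
\]
whether or not there is a Jordan block. Lagrange's interpolation formula then
bounds the eigenprojections. Second, if the modulated perturbation is multiplied
by the Jacobian of the modulation, its equation has a pure spatial divergence as
source. One linear estimate for such sources suffices to solve the nonlinear
problem by contraction, for all $d$ at once.

\subsection{Equations and assumptions}

We study the system
\begin{equation}\label{eq}
u_t+\sum_{j=1}^d\pa_jf^j(u)=\Delta u,\qquad x=(x_1,\tilde x)\in\R^d,\quad d\ge1,
\end{equation}
where $\pa_j=\pa/\pa x_j$ and $u$ takes values in an open set
$\mathcal U\subset\R^n$. Let $\bu$ be a nonconstant planar periodic traveling
wave. After a rotation, a change to the moving frame, and a scaling,
$\bu=\bu(x_1)$ is stationary with period $1$, so that $\bu''=f^1(\bu)'$.
We keep the labels of \cite{JZ2} for the hypotheses. The first is:

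\medskip
(H1) $f^j\in C^{K+1}$, with $K\ge[d/2]+4$.
\medskip

\noindent
Thus $\bu\in C^{K+2}$ and $H^{K-2}(\R^d)\subset L^\infty(\R^d)$. We shall not need
hypothesis (H2) of \cite{JZ2}, a transversality condition for the profile
equation.

\subsubsection{Linearized equations}

With $A^j:=df^j(\bu)\in C^K$, the linearization of \eqref{eq} at $\bu$ is
\[
z_t=Lz:=\Delta z-\sum_j\pa_j(A^jz).
\]
Differentiating the profile equation gives $L\bu'=0$.

\subsubsection{Bloch--Fourier decomposition and stability conditions}

Let $\T=\R/\mathbb Z$ and $\cB=[-\pi,\pi]\times\R^{d-1}$. The Bloch--Fourier
transform and its inverse are
\begin{align*}
\check g(\xi,x_1)&=\sum_{k\in\mathbb Z}\int_{\R^{d-1}}
e^{-i\xi\cdot(x+ke_1)}g(x+ke_1)\,d\tilde x,\\
g(x)&=(2\pi)^{-d}\int_{\cB}e^{i\xi\cdot x}\check g(\xi,x_1)\,d\xi .
\end{align*}
Up to a constant, the transform is an isometry of $L^2(\R^d)$ onto
$L^2(\cB\times\T)$. This and the triangle inequality give, for
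$p\in\{2,\infty\}$ and $q\in\{1,2\}$,
\begin{equation}\label{HY}
\|g\|_{L^p}\le C\|\check g\|_{L^{p'}(\cB;L^\infty(\T))},\qquad
\|\check g\|_{L^{q'}(\cB;L^1(\T))}\le C\|g\|_{L^q},
\end{equation}
where $p',q'$ are the conjugate exponents. The transform of $e^{tL}g$ is
$e^{tL_\xi}\check g(\xi)$, where
\[
L_\xi g=(\pa_1+i\xi_1)^2g-|\tilde\xi|^2g-\pa_1(A^1g)-i\sum_j\xi_jA^jg
\]
acts on $L^2(\T;\C^n)$ with domain $H^2$. Each $L_\xi$ has compact resolvent and
generates an analytic semigroup. The spectral stability conditions are as
follows, for $\xi\in\cB$.

\medskip
(D1) $\sigma(L_\xi)\subset\{\Re\lambda<0\}$, except for the eigenvalue
$\lambda=0$ at $\xi=0$.

(D2) $\Re\sigma(L_\xi)\le-\theta|\xi|^2$ for some $\theta>0$ and all small $\xi$.

(D3$'$) The eigenvalue $0$ of $L_0$ has algebraic multiplicity $n+1$.
\medskip

\noindent
Along a ray $\xi=r\omega$, $|\omega|=1$, the $n+1$ eigenvalues that tend to $0$
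as $r\downarrow0$ have the form $\lambda_j=-ira_j(\omega)+o(r)$. This is due to
Serre \cite{Se} and Oh--Zumbrun \cite{OZ2}, and is reproved in
Section~\ref{s:spec}. The last hypothesis is:

\medskip
(H3) For each $\omega$, the numbers $a_1(\omega),\dots,a_{n+1}(\omega)$ are
distinct.

\begin{remark}
In \cite{JZ2}, (D1) is displayed only for $\xi\ne0$. The clause at $\xi=0$ is
part of the usual notion of diffusive stability and is tacitly in force there as
well: it is equivalent to the case $\xi=0$ of the exponential bound that opens
Section~3.1 of that paper. It is written out in \cite{JNRZ,RW}.
\end{remark}

\subsection{Main result}

Write $\gamma_p:=\frac d2(1-\frac1p)$. The following is Theorem~1.1 of
\cite{JZ2}.

\begin{theorem}\label{main}
Assume {\rm(H1)}, {\rm(H3)}, and {\rm(D1)--(D3$'$)}. There is a constant $C$ with
the following property. If $E_0:=\|\tu_0-\bu\|_{L^1\cap H^K}$ is small enough,
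then \eqref{eq} has a unique solution $\tu\in\bu+C([0,\infty);H^K)$ with data
$\tu_0$, and there is $\psi\in W^{K,\infty}(\R^d\times(0,\infty))$ such that, for
$t\ge0$ and $2\le p\le\infty$,
\begin{equation}\label{est1}
\begin{aligned}
\|\tu-\bu(x_1-\psi)\|_{L^p}(t)&\le CE_0(1+t)^{-\gamma_p},\\
\|\tu-\bu(x_1-\psi)\|_{H^K}(t)&\le CE_0(1+t)^{-d/4},\\
\|(\psi_t,\nabla\psi)\|_{W^{K+1,p}}(t)&\le CE_0(1+t)^{-\gamma_p}.
\end{aligned}
\end{equation}
If $p=\infty$, or if $d\ge3$ and $2\le p\le\infty$, then also
\begin{equation}\label{est2}
\|\tu-\bu\|_{L^p}(t)+\|\psi\|_{L^p}(t)\le CE_0(1+t)^{\frac12-\gamma_p}.
\end{equation}
For $d\ge3$, moreover, $\|\tu-\bu\|_{H^K}(t)\le CE_0(1+t)^{\frac12-\frac d4}$.
Thus, for perturbations in $L^1\cap H^K$, the wave is boundedly stable in
$L^\infty$ when $d\ge1$, asymptotically stable in $L^\infty$ when $d\ge2$, and
asymptotically stable in $H^K$ when $d\ge3$.
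\end{theorem}

\subsection{Discussion and open problems}

The proof quotes no result on periodic waves. Besides elementary Fourier analysis,
it uses analytic perturbation theory, the energy estimate for linear parabolic
equations, and Moser's product inequality. It is shorter than that of \cite{JZ2}
in three places.

\begin{enumerate}
\item[(i)] Lemma~\ref{spec} needs no manifold of nearby waves, Jordan chain, dual
bases, or expansions of eigenfunctions, and it does not separate the semisimple
case from the generic one.
\item[(ii)] The only source term is a divergence. We therefore need no bounds for
sources differentiated in time or twice in space. Nor do we need the Green kernel
or the associated cancellation formula.
\item[(iii)] One contraction replaces the nonlinear damping estimate, the local
existence theory for the coupled system for perturbation and phase, the
continuation argument, and the final bootstrap in $p$.
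\end{enumerate}
We also give in full three steps for which \cite{JZ2} omits details or refers
elsewhere: the nonlinear argument for $d\ge2$, the endpoint $p=\infty$, and the
boundedness of the phase for $d=1$.

Several ideas are borrowed. The splitting into low and high frequencies follows
\cite{OZ3}, and we estimate the pieces on the Bloch side as in \cite{JNRZ}. The
change of variables, the separation of the translational mode with a cutoff in
time, and the Duhamel formula for the phase come from \cite{JZ1,JZ2}, with roots
in shock theory \cite{ZH}. So do the identities \eqref{three} and the idea of
weighting the phase by $|\xi|$. Our norm is a basis-free form of the matrix
rescaling in \cite{JZ2}, and is related to the space-modulated norms of
\cite{JNRZ,R}. The Jacobian-weighted unknown is implicit in the term $\pa_tS$ of
\cite{JZ2}; compare also \cite{dR}.

Global fixed point arguments for diffusive stability in reaction--diffusion
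systems were given by Gallay--Scheel \cite{GS} and Scheel--Wu \cite{SW}, and, in
modulated variables, by Melinand--Rodrigues \cite{MR}. Rodrigues and Wheeler
\cite{RW} extend \cite{MR} to doubly periodic waves of systems with conservation
laws. They retain the dual bases and the rescaled matrix, and assume a bound on
the exponential of that matrix. Other ways around the damping estimate of
\cite{JZ2} carry a second perturbation variable \cite{HJPR,Z}. Our contribution is
the proof of Lemma~\ref{spec} and the reduction of the whole theorem, including
the critical dimension $d=1$, to Corollary~\ref{lin}.

The contraction uses full parabolicity, whereas damping estimates also apply to
partially parabolic systems. We do not know an equally short argument for those.

\section{Spectral preparation}\label{s:spec}

In this section all function spaces are taken on $\T$. Set
\begin{gather*}
\av g:=\int_0^1g\,dx_1,\qquad
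\ell(g):=\frac{\av{\bu'\cdot g}}{\av{|\bu'|^2}},\qquad
g^\perp:=g-\ell(g)\bu',\\
[g]_\xi:=|\av g|+|\xi|\,\|g\|_{H^{-2}} .
\end{gather*}
Both $\av\cdot$ and $\ell$ are bounded on $H^{-2}$. The structure of \eqref{eq}
enters through the identities
\begin{equation}\label{three}
L_0\bu'=0,\qquad \av{L_0g}=0,\qquad \av{L_\xi\bu'}=0 .
\end{equation}
The last one holds because $A^j\bu'=f^j(\bu)'$, so that every term of $L_\xi\bu'$
is the derivative of a periodic function.

Let $P_\xi=\frac1{2\pi i}\oint(\lambda-L_\xi)^{-1}d\lambda$, integrated over a
small fixed circle about $0$, and let $\Sigma_\xi$ be the range of $P_\xi$. By
(D3$'$) and analytic perturbation theory \cite[Ch.~VII]{K}, for small $\xi$ the
projection $P_\xi$ has rank $n+1$, and both $P_\xi$ and $P_\xi^*$ are real
analytic in $\xi$ as operators $L^2\to H^2$. By duality and $P_\xi=P_\xi^2$, it
follows that $P_\xi$ is analytic as an operator $H^{-2}\to H^2$.

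\begin{lemma}\label{spec}
There is $\eps\in(0,\pi)$ such that, for $0<|\xi|\le\eps$, the operator $L_\xi$
has $n+1$ distinct eigenvalues $\lambda_j(\xi)$ on $\Sigma_\xi$. They satisfy
$|\lambda_j|\le C|\xi|$ and $\Re\lambda_j\le-\theta|\xi|^2$, and their
eigenprojections $\Pi_j(\xi)$ satisfy
\begin{equation}\label{proj}
\|(\Pi_jg)^\perp\|_{L^\infty}+|\xi|\,|\ell(\Pi_jg)|\le C[g]_\xi,
\qquad g\in H^{-2}.
\end{equation}
If $d=1$, then with a suitable labeling there are $a_j\in\R$ and $c_j\in\C^n$
such that
\begin{equation}\label{oned}
\lambda_j=-ia_j\xi+O(\xi^2),\qquad
\ell(\Pi_jg)=\xi^{-1}c_j\cdot\av g+O(\|g\|_{H^{-2}}).
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1: the mean controls $\Sigma_\xi$ modulo translation.}
By \eqref{three}, $\av{(\lambda-L_0)^{-1}g}=\av g/\lambda$, so
$\av{P_0g}=\av g$. Hence the mean maps $\Sigma_0$ onto $\C^n$. Its kernel in
$\Sigma_0$ is one-dimensional, and so is spanned by $\bu'$. Since
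$(\bu')^\perp=0$, we get $\|g^\perp\|_{H^2}\le C|\av g|$ on $\Sigma_0$. Writing
$P_\xi=P_0+O(|\xi|)$ as operators $H^{-2}\to H^2$, we conclude that
\begin{align}
[P_\xi g]_\xi&\le C[g]_\xi\qquad(g\in H^{-2}),\label{P}\\
\|g^\perp\|_{H^2}+|\xi|\,|\ell(g)|&\le C[g]_\xi\qquad(g\in\Sigma_\xi).
\label{perp}
\end{align}

{\it Step 2: the key inequality.}
We have $L_\xi=L_0+O(|\xi|)$ as operators $H^2\to L^2$. So \eqref{three} gives
$[L_\xi h]_\xi\le C|\xi|\,\|h\|_{H^2}$ for all $h\in H^2$, and
$[L_\xi\bu']_\xi\le C|\xi|^2$. Splitting $g=g^\perp+\ell(g)\bu'$ and using
\eqref{perp}, we obtain
\begin{equation}\label{key}
[L_\xi g]_\xi\le C|\xi|\,[g]_\xi\qquad(g\in\Sigma_\xi).
\end{equation}
In particular $|\lambda_j|\le C|\xi|$. The bound on $\Re\lambda_j$ is (D2).

{\it Step 3: interpolation.}
The $k$th elementary symmetric function $\sigma_k(\xi)$ of the $\lambda_j$ is
analytic, being up to sign a coefficient of the characteristic polynomial of
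$L_\xi|_{\Sigma_\xi}$. It is $O(|\xi|^k)$, so $r^{-k}\sigma_k(r\omega)$ is analytic
in $(r,\omega)$ across $r=0$. Thus the numbers $\lambda_j(r\omega)/r$ are the roots
of a monic polynomial with analytic coefficients. They converge as $r\to0$ to its
roots $-ia_j(\omega)$ at $r=0$, which are simple by (H3). By compactness of the
unit sphere, $|\lambda_j-\lambda_k|\ge|\xi|/C$ for $j\ne k$ and small $\xi$. Now
\begin{equation}\label{lagr}
\Pi_j=\prod_{k\ne j}\frac{L_\xi-\lambda_k}{\lambda_j-\lambda_k}\;P_\xi ,
\end{equation}
and by \eqref{P} and \eqref{key} every factor is uniformly bounded in the norm
$[\cdot]_\xi$. Applying \eqref{perp} to $\Pi_jg$ gives \eqref{proj}.

{\it Step 4: dimension one.}
Take $\omega=1$ and $r=\xi$, of either sign. Simple roots are analytic, so we may
label the eigenvalues to make $\lambda_j(\xi)/\xi$ analytic at $0$. Then
$\lambda_j=-ia_j\xi+O(\xi^2)$, and $a_j$ is real because $\Re\lambda_j\le0$ for both
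signs of $\xi$. By \eqref{lagr}, the functional $\xi\,\ell\circ\Pi_j(\xi)$ on
$H^{-2}$ has at worst a pole at $\xi=0$. By \eqref{proj} it is bounded, hence
analytic, and its value at $\xi=0$ on any $g$ is at most $C|\av g|$ in modulus.
That value therefore has the form $c_j\cdot\av g$, which proves \eqref{oned}.
\end{proof}

\section{Linearized stability estimates}

From now on, function spaces are taken on $\R^d$ unless indicated, and $\theta>0$
may decrease from line to line.

\subsection{High-frequency bounds}

For integers $0\le m\le K$, the operator $L:H^{m+1}\to H^{m-1}$ is bounded, and
$\Re(Lz,z)_{H^m}\le-\frac12\|z\|_{H^{m+1}}^2+C\|z\|_{H^m}^2$. By Lions' theorem
\cite[Ch.~3]{LM}, the equation $z_t-Lz=h$ with $z(0)\in H^m$ and
$h\in L^2(0,2;H^{m-1})$ therefore has a unique solution in
$C([0,2];H^m)\cap L^2(0,2;H^{m+1})$. It is given by Duhamel's formula, and
\begin{equation}\label{energy}
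\sup_{[0,2]}\|z\|_{H^m}+\|z\|_{L^2(0,2;H^{m+1})}
\le C\big(\|z(0)\|_{H^m}+\|h\|_{L^2(0,2;H^{m-1})}\big).
\end{equation}
When $h=0$, this gains one derivative in each time interval of length $1/K$.
Hence
\begin{equation}\label{smooth}
\|e^Lg\|_{H^K}\le C\|g\|_{L^2}.
\end{equation}
Let $S^{II}(t)$ be the operator that acts on Bloch transforms as
$e^{tL_\xi}(I-1_{|\xi|<\eps}P_\xi)$.

\begin{proposition}\label{HF}
For $t\ge1$, $\|S^{II}(t)g\|_{H^K}\le Ce^{-\theta t}\|g\|_{L^2}$.
\end{proposition}

\begin{proof}
We have $S^{II}(t)=e^{(t-k)L}S^{II}(k)$ with $k=[t]-1$. By \eqref{energy} and
\eqref{smooth}, it suffices to bound the symbol of $S^{II}(k)$ on $L^2(\T)$ by
$Ce^{-\theta k}$, uniformly in $\xi\in\cB$.

Put $\nabla_\xi=e_1\pa_1+i\xi$. In $L^2(\T)$ we have
$\|\nabla_\xi g\|\ge|\xi|\,\|g\|$, because $|\xi_1|\le\pi$. Hence, for $|\xi|\ge R$
with $R$ large,
\[
\Re(L_\xi g,g)\le-\|\nabla_\xi g\|^2+C\|\nabla_\xi g\|\,\|g\|\le-\|g\|^2,
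\]
which gives the bound for these $\xi$. It remains to consider the powers of
$e^{L_\xi}(I-P_\xi)$ for $|\xi|\le\eps$ and of $e^{L_\xi}$ for
$\eps\le|\xi|\le R$. These operators are norm continuous in $\xi$
\cite[Ch.~IX]{K}. They have spectral radius less than $1$, by (D1) and the
spectral mapping theorem for analytic semigroups. So near each $\xi$ some fixed
power has norm at most $\frac12$, and compactness finishes the proof.
\end{proof}

\subsection{Low-frequency bounds}

Fix a smooth function $\chi$ with $\chi(t)=0$ for $t\le\frac12$ and $\chi(t)=1$
for $t\ge1$. Define
\[
s(t)g(x):=\frac{\chi(t)}{(2\pi)^d}\int_{|\xi|<\eps}e^{i\xi\cdot x}\,
\ell\big(e^{tL_\xi}P_\xi\check g(\xi)\big)\,d\xi .
\]
For every $m$, this is a smooth function of $t\ge0$ with values in the bounded
operators $L^2\to H^m$. It maps real functions to real functions, since complex
conjugation exchanges $L_\xi$ and $L_{-\xi}$. For $N=(N^1,\dots,N^d)$ we write
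$\nabla\cdot N=\sum_j\pa_jN^j$.

\begin{proposition}\label{LF}
Let $p\in\{2,\infty\}$ and $q\in\{1,2\}$. Let $T(t)$ be one of
\[
{\rm(a)}\ \ e^{tL}-\bu's(t),\qquad
{\rm(b)}\ \ \pa_{x,t}^\alpha s(t),\ |\alpha|\ge1,\qquad
{\rm(c)}\ \ (1+t)^{-1/2}s(t),
\]
where in case {\rm(c)} we require $p=\infty$ or $d\ge3$. Then, for $t\ge0$,
\begin{align}
\|T(t)g\|_{L^p}&\le C(1+t)^{-\gamma_p}\|g\|_{L^1\cap H^K},\label{T1}\\
\|T(t)\nabla\cdot N\|_{L^p}&\le
C(1+t)^{\gamma_q-\gamma_p-\frac12}\|N\|_{L^q\cap H^{K-1}}.\label{T2}
\end{align}
\end{proposition}

\begin{proof}
For $t\le1$, $T(t)$ is uniformly bounded on $H^{K-2}\subset L^p$, which suffices.
Let $t\ge1$. In case (a) we discard $S^{II}(t)$, by Proposition~\ref{HF}. The Bloch
transform of $T(t)g$ is then supported in $|\xi|\le\eps$. In the three cases it is
the sum over $j$ of $e^{\lambda_jt}$ times
\[
(\Pi_j\check g)^\perp,\qquad
(i\xi,\lambda_j)^\alpha\,\ell(\Pi_j\check g),\qquad
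(1+t)^{-1/2}\ell(\Pi_j\check g).
\]
By Lemma~\ref{spec}, its norm in $L^\infty(\T)$ is at most
$C\rho(\sqrt t\,\xi)[\check g(\xi)]_\xi$, where $\rho(\xi)=e^{-\theta|\xi|^2}$ in
cases (a) and (b), and $\rho(\xi)=|\xi|^{-1}e^{-\theta|\xi|^2}$ in case (c). The
transform of $\nabla\cdot N$ is $\pa_1\check N^1+i\xi\cdot\check N$. Since
$L^1(\T)\subset H^{-1}(\T)$ and derivatives have mean zero,
\[
[\check g]_\xi\le C\|\check g\|_{L^1(\T)},\qquad
[\pa_1\check N^1+i\xi\cdot\check N]_\xi\le C|\xi|\,\|\check N\|_{L^1(\T)} .
\]
Set $\frac1r=\frac1q-\frac1p$. By \eqref{HY}, H\"older's inequality, and scaling,
the left sides of \eqref{T1} and \eqref{T2} are at most
\[
Ct^{-\gamma_p}\|\rho\|_{L^{p'}}\|g\|_{L^1}
\qquad\text{and}\qquad
Ct^{\gamma_q-\gamma_p-\frac12}\big\||\xi|\rho\big\|_{L^r}\|N\|_{L^q}.
\]
The norms involving $\rho$ are finite, with one exception: $\|\rho\|_{L^1}$ in
case (c) with $d=1$.

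In that case we must show $\|s(t)g\|_{L^\infty}\le C\|g\|_{L^1}$. The remainder in
the second formula of \eqref{oned} contributes $O(\|g\|_{L^1})$. Since
$\av{\check g(\xi)}=\int e^{-i\xi y}g(y)\,dy$, it is enough to bound
\[
\int_{\eta<|\xi|<\eps}e^{i\xi x+\lambda_j(\xi)t}\,\frac{d\xi}\xi
\]
uniformly in $x\in\R$, $t\ge1$, and $\eta>0$. Write $\lambda_j=-ia_j\xi+b_j$, where
$|b_j|\le C\xi^2$ and $\Re b_j\le-\theta\xi^2$. Replacing $e^{b_jt}$ by the indicator
function of $\{|\xi|\le t^{-1/2}\}$ changes the integral by at most
\[
\int_{|\xi|\le t^{-1/2}}Ct|\xi|\,d\xi
+\int_{|\xi|>t^{-1/2}}e^{-\theta\xi^2t}\,\frac{d\xi}{|\xi|}\le C .
\]
What remains is $2i\int\xi^{-1}\sin(\xi(x-a_jt))\,d\xi$ over an interval. This is a
Dirichlet integral, bounded by an absolute constant.
\end{proof}

\subsection{Final linearized bounds}

Let $X$ and $Y$ be the Banach spaces of functions $W\in C([0,\infty);H^K)$ and
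$N\in C([0,\infty);L^1\cap H^{K-1})$, with values in $\R^{n+d+1}$ and $(\R^n)^d$
respectively, for which the following norms are finite:
\begin{align*}
\|W\|_X&:=\sup_{t\ge0}\Big\{(1+t)^{\frac d2}\|W(t)\|_{L^\infty}
+(1+t)^{\frac d4}\|W(t)\|_{H^K}\\
&\hspace{12em}+(1+t)^{\frac d4}\|W\|_{L^2(t,t+1;H^{K+1})}\Big\},\\
\|N\|_Y&:=\sup_{t\ge0}\Big\{(1+t)^{\frac d2}\|N(t)\|_{L^1}
+(1+t)^{\frac{3d}4}\|N(t)\|_{H^{K-1}}\\
&\hspace{12em}+(1+t)^{\frac d4}\|N\|_{L^2(t,t+1;H^K)}\Big\}.
\end{align*}

\begin{corollary}\label{lin}
For $v_0\in L^1\cap H^K$ and $N\in Y$, the problem
\begin{equation}\label{lineq}
(\pa_t-L)(w-\bu'\vp)=\nabla\cdot N,\qquad w(0)=v_0,\quad\vp(0)=0,
\end{equation}
has a solution $(w,\vp)$, linear in $(v_0,N)$, with
$\vp\in C^\infty([0,\infty);H^m)$ for all $m$. With
$E:=\|v_0\|_{L^1\cap H^K}+\|N\|_Y$ and $p\in\{2,\infty\}$, it satisfies
\begin{align}
\|(w,\nabla_{x,t}\vp)\|_X&\le C_0E,\label{X}\\
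\|\pa_{x,t}^\alpha\vp(t)\|_{L^p}&\le C_\alpha E(1+t)^{-\gamma_p}
&&(|\alpha|\ge1),\label{dphi}\\
\|\vp(t)\|_{L^p}&\le CE(1+t)^{\frac12-\gamma_p}
&&(p=\infty\text{ or }d\ge3).\label{phi}
\end{align}
\end{corollary}

\begin{proof}
For a family of operators $T(t)$, put
\[
\mathcal D[T](t):=T(t)v_0+\int_0^tT(t-\tau)\nabla\cdot N(\tau)\,d\tau .
\]
Define $\vp:=-\mathcal D[s]$ and $w:=\mathcal D[e^{tL}-\bu's]$. Then
$w-\bu'\vp=\mathcal D[e^{tL}]$, so \eqref{lineq} holds. As $s(t)$ is smooth and
vanishes near $t=0$, the function $\vp$ is smooth and
$\pa_{x,t}^\alpha\vp=-\mathcal D[\pa_{x,t}^\alpha s]$.

Let $T$ be as in Proposition~\ref{LF}. Apply \eqref{T2} with $q=1$ for $\tau<t/2$
and with $q=2$ for $\tau>t/2$. This bounds
$\int_0^t\|T(t-\tau)\nabla\cdot N(\tau)\|_{L^p}d\tau$ by $CE$ times
\[
(1+t)^{-\gamma_p-\frac12}\int_0^{t}(1+\tau)^{-\frac d2}d\tau
+(1+t)^{-\frac{3d}4}\int_0^{t}(1+\tau)^{\frac d4-\gamma_p-\frac12}d\tau .
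\]
The first integral is $O((1+t)^{1/2})$. The second is $O((1+t)^{1/2})$ if $p=2$ and
$O((1+t)^{1/4})$ if $p=\infty$. So for every $d\ge1$ the sum is
$O((1+t)^{-\gamma_p})$. Together with \eqref{T1}, case (a) gives
\begin{equation}\label{wp}
\|w(t)\|_{L^p}\le CE(1+t)^{-\gamma_p},
\end{equation}
and case (b) gives \eqref{dphi}. Case (c) gives \eqref{phi}, since
$1+t-\tau\le1+t$.

For \eqref{X} it remains to bound the derivatives of $w$. We have
\[
w_t-Lw=h:=\nabla\cdot N+(\pa_t-L)(\bu'\vp).
\]
Because $L\bu'=0$, the last term contains no undifferentiated $\vp$. Hence
$\|h\|_{L^2(t,t+2;H^{K-1})}\le CE(1+t)^{-d/4}$, by \eqref{dphi}. The case $m=K$ of
\eqref{energy} shows that $w\in C([0,\infty);H^K)$ and gives the required bound for
$t\le1$. For $t\ge1$, use Duhamel's formula from time $t-1$. Estimating the free
part by \eqref{smooth} and \eqref{energy}, and the forced part by \eqref{energy}, we
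get
\[
\|w(t)\|_{H^K}+\|w\|_{L^2(t,t+1;H^{K+1})}
\le C\|w(t-1)\|_{L^2}+C\|h\|_{L^2(t-1,t+1;H^{K-1})}.
\]
By \eqref{wp}, the right side is at most $CE(1+t)^{-d/4}$.
\end{proof}

\section{Nonlinear stability in all dimensions}

\subsection{Nonlinear perturbation equations}

Let $\vp(x,t)$ be smooth, write $\vp_j=\pa_j\vp$, and suppose $|\vp_1|\le\frac12$.
Then $\Phi(x,t):=(x+\vp(x,t)e_1,t)$ is a diffeomorphism with Jacobian $J:=1+\vp_1$.
We seek $\tu$ in the form
\begin{equation}\label{ansatz}
\tu\circ\Phi=\bu+v,\qquad v=w/J .
\end{equation}

\begin{lemma}\label{pert}
Let $w$ be small in $L^\infty$, $C^2$ in $x$, and $C^1$ in $t$. Then $\tu$ solves
\eqref{eq} if and only if
\begin{equation}\label{nleq}
(\pa_t-L)(w-\bu'\vp)=\nabla\cdot\cN,
\end{equation}
where
\begin{align*}
\cN^j&:=-JQ^j-\pa_1(\vp_jv)+\delta_{1j}\Big(\vp_tv+\sum_k\vp_kG^k\Big),\\
Q^j&:=f^j(\bu+v)-f^j(\bu)-A^jv,\\
G^j&:=A^jv+Q^j-\pa_jv+\vp_j(\bu'+\pa_1v)/J .
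\end{align*}
\end{lemma}

\begin{proof}
For $\mu\in\{t,1,\dots,d\}$, put
\[
D_\mu g:=J\pa_\mu g-\vp_\mu\pa_1g=\pa_\mu(Jg)-\pa_1(\vp_\mu g).
\]
The chain rule reads
\begin{equation}\label{chain}
(\pa_\mu g)\circ\Phi=J^{-1}D_\mu(g\circ\Phi).
\end{equation}
Thus $(f^j(\tu)-\pa_j\tu)\circ\Phi=\bar G^j+G^j$, where
$\bar G^j:=f^j(\bu)-\pa_j\bu$, and \eqref{eq} is equivalent to
\[
D_t(\bu+v)+\sum_jD_j\bar G^j+\sum_j\pa_j(JG^j)-\pa_1\sum_j\vp_jG^j=0 .
\]
Using $w=Jv$, $\sum_j\pa_j\bar G^j=0$, and $L\bu'=0$, we compute
\begin{align*}
D_t(\bu+v)&=\pa_t(w-\bu'\vp)-\pa_1(\vp_tv),\\
\sum_jD_j\bar G^j&=\vp_1\bu''-\sum_j\vp_jA^j\bu'
=L(\bu'\vp)-\sum_j\pa_j(\vp_j\bu'),\\
JG^j&=(A^jw-\pa_jw)+\vp_j\bu'+JQ^j+\pa_1(\vp_jv).
\end{align*}
On substitution the terms $\pa_j(\vp_j\bu')$ cancel, and \eqref{nleq} remains.
\end{proof}

\subsection{Lipschitz estimate}

In terms of $W=(w,\nabla_{x,t}\vp)$, the flux has the form
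\begin{equation}\label{form}
\cN(W)=F(x_1,W)+B(W)\nabla W .
\end{equation}
The formulas of Lemma~\ref{pert} and (H1) show that, for small $|W|$, the function
$B$ is smooth, $F$ and $d_WF$ are $C^K$ and periodic in $x_1$, and $B$, $F$, and
$d_WF$ all vanish at $W=0$. We use \eqref{form} to define $\cN(W)$ for every small
$W\in X$, whether or not its last $d+1$ components form a gradient.

We recall Moser's inequality \cite[Ch.~13, \S3]{T}: if
$|\beta_0|+\dots+|\beta_r|\le m$, then
\begin{equation}\label{moser}
\|\pa^{\beta_0}g_0\cdots\pa^{\beta_r}g_r\|_{L^2}
\le C\sum_i\|g_i\|_{H^m}\prod_{k\ne i}\|g_k\|_{L^\infty}.
\end{equation}

\begin{lemma}\label{lip}
For small $\delta$, $\cN$ maps the ball $\{\|W\|_X\le\delta\}$ into $Y$, with a
Lipschitz constant that tends to $0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Since $\cN(0)=0$ and the ball is convex, it suffices to estimate
\[
d\cN(W)g=d_WF(x_1,W)g+B(W)\nabla g+(dB(W)g)\nabla W .
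\]
Fix a time, so that $\|W\|_{L^\infty}\le\delta$. As $d_WF$ and $B$ are $O(|W|)$,
\begin{equation}\label{N1}
\|d\cN(W)g\|_{L^1}\le C\|W\|_{H^1}\|g\|_{H^1}.
\end{equation}
Let $m\le K$. A derivative of $d\cN(W)g$ of order at most $m$ is a sum of bounded
functions times products
\[
\pa^{\beta_0}g\,\pa^{\beta_1}W\cdots\pa^{\beta_r}W,\qquad
|\beta_0|+\dots+|\beta_r|\le m+1,
\]
where zero multi-indices are allowed. We may take $r\ge1$, because $B(W)$ and
$(\pa_1^kd_WF)(x_1,W)$ for $k<K$ are $O(|W|)$. The only exception is the term
$(\pa_1^Kd_WF)(x_1,W)g$, which occurs for $m=K$. Its coefficient is continuous and
vanishes at $W=0$, so it is uniformly $o(1)$ as $\delta\to0$. By \eqref{moser},
\begin{equation}\label{N2}
\|d\cN(W)g\|_{H^m}\le C\big(\|W\|_{L^\infty}\|g\|_{H^{m+1}}
+\|W\|_{H^{m+1}}\|g\|_{L^\infty}\big)+o(1)\|g\|_{L^2},
\end{equation}
where the last term is absent if $m<K$.

Now \eqref{N1}, \eqref{N2} with $m=K-1$, and \eqref{N2} with $m=K$ bound the three
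parts of $\|d\cN(W)g\|_Y$, in that order, by $(C\delta+o(1))\|g\|_X$. The first two
of these fixed-time estimates also show that $t\mapsto\cN(W(t))$ is continuous in
$L^1\cap H^{K-1}$.
\end{proof}

\subsection{Nonlinear iteration}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v_0=\tu_0-\bu$. Fix $\delta\le\frac12$ so small that the Lipschitz constant in
Lemma~\ref{lip} is at most $1/(2C_0)$, and let $E_0\le\delta/(2C_0)$. Given $W$
with $\|W\|_X\le\delta$, apply Corollary~\ref{lin} with $N=\cN(W)$ and set
$\mathcal T(W):=(w,\nabla_{x,t}\vp)$. By \eqref{X} and linearity, $\mathcal T$ has
Lipschitz constant at most $\frac12$, and
$\|\mathcal T(0)\|_X\le C_0E_0\le\delta/2$. So $\mathcal T$ is a contraction of the
ball. Its fixed point $W=(w,\nabla_{x,t}\vp)$ satisfies
\[
\|W\|_X\le2C_0E_0,\qquad\|\cN(W)\|_Y\le E_0 .
\]
Hence $(w,\vp)$ solves \eqref{nleq} and obeys \eqref{X}--\eqref{phi} with
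$E\le2E_0$.

We have $w\in C([0,\infty);H^K)$ and, by the equation,
$w_t\in C([0,\infty);H^{K-2})$. Lemma~\ref{pert} therefore applies, and
\eqref{ansatz} defines a global classical solution $\tu$ of \eqref{eq}. It has data
$\tu_0$, because $\vp(0)=0$.

It remains to return to the original coordinates. Put $\psi:=\vp\circ\Phi^{-1}$.
Then $\Phi^{-1}(x,t)=(x-\psi(x,t)e_1,t)$, so
\begin{equation}\label{back}
\tu-\bu(x_1-\psi)=(w/J)\circ\Phi^{-1}.
\end{equation}
Since $\frac12\le J\le\frac32$, composition with $\Phi^{-1}$ at a fixed time is
uniformly bounded on $L^p$. All derivatives of $\vp$ are bounded, by \eqref{dphi}.
Iterating \eqref{chain}, we see that a derivative of $g\circ\Phi^{-1}$ of order
$m\ge1$ is a linear combination, with bounded coefficients, of the functions
$(\pa_{x,t}^\beta g)\circ\Phi^{-1}$ with $1\le|\beta|\le m$. For a spatial
derivative only spatial $\beta$ occur. Consequently $\psi$ inherits the bounds
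\eqref{dphi} and \eqref{phi}; in particular it is bounded on
$\R^d\times[0,\infty)$ together with each of its derivatives. Likewise, the $L^p$
and $H^K$ norms of \eqref{back} are at most $C$ times those of $w$. This proves
\eqref{est1} for $p=2,\infty$.

Next,
\begin{equation}\label{shift}
\bu(x_1-\psi)-\bu(x_1)=-\psi\int_0^1\bu'(x_1-\sigma\psi)\,d\sigma,
\end{equation}
and the integral is bounded in $W^{K,\infty}$. Adding \eqref{back} and
\eqref{shift} gives \eqref{est2} for $p=\infty$. When $d\ge3$, it also gives
\eqref{est2} for $p=2$ and the bound on $\|\tu-\bu\|_{H^K}$. Intermediate values of
$p$ follow by interpolation, as $\gamma_p$ is affine in $1/p$.

Finally, composition with $\Phi^{-1}(\cdot,t)$ is uniformly bounded on $H^K$ and
continuous in $t$ on test functions, hence strongly continuous on $H^K$. So
\eqref{back} and \eqref{shift} show that $\tu-\bu\in C([0,\infty);H^K)$. The
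difference $z$ of two solutions in this class satisfies
$\frac{d}{dt}\|z\|_{L^2}^2\le C\|z\|_{L^2}^2$ on bounded time intervals, since the
$f^j$ are Lipschitz on compact sets. Gronwall's inequality gives uniqueness.
\end{proof}

\begin{thebibliography}{HJPR}

\bibitem[dR]{dR} B. de Rijk, {\it Nonlinear stability and asymptotic behavior of
periodic wave trains in reaction-diffusion systems against
$C_{\rm ub}$-perturbations}, arXiv:2205.04272.

\bibitem[GS]{GS} T. Gallay and A. Scheel, {\it Diffusive stability of oscillations
in reaction-diffusion systems}, arXiv:0806.4915.

\bibitem[HJPR]{HJPR} M. Haragus, M. A. Johnson, W. R. Perkins, and B. de Rijk,
{\it Nonlinear modulational dynamics of spectrally stable Lugiato--Lefever periodic
waves}, arXiv:2106.01910.

\bibitem[JNRZ]{JNRZ} M. A. Johnson, P. Noble, L. M. Rodrigues, and K. Zumbrun,
{\it Behavior of periodic solutions of viscous conservation laws under localized and
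nonlocalized perturbations}, Invent. Math. 197 (2014), 115--213.

\bibitem[JZ1]{JZ1} M. A. Johnson and K. Zumbrun, {\it Nonlinear stability of periodic
traveling wave solutions of viscous conservation laws in dimensions one and two},
SIAM J. Appl. Dyn. Syst. 10 (2011), 189--211.

\bibitem[JZ2]{JZ2} M. A. Johnson and K. Zumbrun, {\it Nonlinear stability of periodic
traveling wave solutions of systems of viscous conservation laws in the generic
case}, J. Differential Equations 249 (2010), 1213--1240. Numbering refers to
arXiv:1001.0404.

\bibitem[K]{K} T. Kato, {\it Perturbation theory for linear operators}, 2nd ed.,
Springer, Berlin (1976).

\bibitem[LM]{LM} J.-L. Lions and E. Magenes, {\it Non-homogeneous boundary value
problems and applications}, Vol.~I, Springer, Berlin (1972).

\bibitem[MR]{MR} B. Melinand and L. M. Rodrigues, {\it Phase sinks and sources around
two-dimensional periodic-wave solutions of reaction-diffusion-advection systems},
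arXiv:2408.14869.

\bibitem[OZ1]{OZ1} M. Oh and K. Zumbrun, {\it Stability of periodic solutions of
conservation laws with viscosity: pointwise bounds on the Green function},
Arch. Ration. Mech. Anal. 166 (2003), 167--196.

\bibitem[OZ2]{OZ2} M. Oh and K. Zumbrun, {\it Low-frequency stability analysis of
periodic traveling-wave solutions of viscous conservation laws in several
dimensions}, Z. Anal. Anwend. 25 (2006), 1--21.

\bibitem[OZ3]{OZ3} M. Oh and K. Zumbrun, {\it Stability and asymptotic behavior of
periodic traveling wave solutions of viscous conservation laws in several
dimensions}, Arch. Ration. Mech. Anal. 196 (2010), 1--20; erratum, 21--23.

\bibitem[R]{R} L. M. Rodrigues, {\it Space-modulated stability and averaged
dynamics}, Journ\'ees \'Equations aux d\'eriv\'ees partielles (2015), Exp. No.~VIII.

\bibitem[RW]{RW} L. M. Rodrigues and A. Wheeler, {\it Nonlinear stability of
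two-dimensional periodic waves in parabolic systems with conservation laws},
arXiv:2508.04023.

\bibitem[S]{S} G. Schneider, {\it Diffusive stability of spatial periodic solutions of
the Swift--Hohenberg equation}, Comm. Math. Phys. 178 (1996), 679--702.

\bibitem[Se]{Se} D. Serre, {\it Spectral stability of periodic solutions of viscous
conservation laws: large wavelength analysis}, Comm. Partial Differential Equations
30 (2005), 259--282.

\bibitem[SW]{SW} A. Scheel and Q. Wu, {\it Diffusive stability of Turing patterns via
normal forms}, arXiv:1303.2418.

\bibitem[T]{T} M. E. Taylor, {\it Partial differential equations III: Nonlinear
equations}, Springer, New York (1996).

\bibitem[Z]{Z} K. Zumbrun, {\it Forward-modulated damping estimates and nonlocalized
stability of periodic Lugiato--Lefever waves}, arXiv:2203.01770.

\bibitem[ZH]{ZH} K. Zumbrun and P. Howard, {\it Pointwise semigroup methods and
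stability of viscous shock waves}, Indiana Univ. Math. J. 47 (1998), 741--871.

\end{thebibliography}
\end{document}
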